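# Fourteen Readouts Suffice for Memristive Reservoirs to Learn Volterra Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Memristive reservoirs model nanowire networks, whose junctions can be reached only through a few electrodes. Meta-learning has lowered their normalized error on second-order Volterra filters of a two-tone signal to 0.164, using 64 readouts. We prove that, in the same device model, the error can be made arbitrarily small with 14 readouts. The one change is that the input weight and bias act on the widths of a fixed cycle of voltage pulses. A single choice of hyperparameters then serves every filter, and each readout stays valid for all input amplitudes and phases. The result holds for any network and initial state that pass an explicit non-degeneracy test. No reservoir of any kind can do the same with 13 readouts. For $K$ non-resonant tones, the exact number is $K(2K+3)$.

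## 1 Introduction

Self-assembled nanowire networks combine recurrent connectivity with memristive switching, which makes them natural physical reservoirs [2, 3]. Their junctions have no address lines, so the reservoir must be tuned through the signal applied to its electrodes.

Zhu, Eshraghian and Kuncic [1] did this with the learn-to-learn (L2L) framework, on the Volterra task family of Subramoney, Scherr and Maass [4]. They tuned an input weight, an input bias and the width of a preparatory DC pulse. The best initial state lay at the 'edge of formation' of a conductive path, and the normalized root mean squared error (NRMSE) fell from 0.211 to 0.164. We know of no better figure for a memristive reservoir on this family.

Existing theory does not say how much of that error is avoidable. Universality theorems let the reservoir, or the number of observed modes, grow with the required accuracy [5, 6]. Sheldon, Kolchinsky and Caravelli [7] obtained good quadratic memory by adding inductors and capacitors to memristor circuits. Periodic input masks [8] can be trained [9], input encodings can be optimized from response functions [10], and software reservoirs can be programmed through series expansions [11]. These works do not guarantee vanishing error for a given nanowire network with a fixed number of readouts.

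This study gives such a guarantee, with the smallest possible number of readouts. The two loops of [1] are retained:

- The outer loop sets the weight and bias of a memoryless pulse-width encoder. We construct a solution for it.
- The inner loop fits a readout to the node voltages by linear regression.

Three ideas are borrowed. Pershin and Slipko [12] showed that fast pulses of alternating polarity can create attractors in memristive networks. Selecting threshold elements by pulse amplitude is familiar from the Preisach model [13]. The lower bound is a dimension count in the manner of Dambre et al. [14]. The new steps are an exact assignment of rate laws to coupled, volatile junctions (Lemma 5) and a rank theorem that holds for arbitrary coupling between them (Lemma 6).

## 2 Research Methods

### 2.1 The memristive reservoir

The reservoir is a finite connected graph whose nodes are wires and whose edges are junctions. The source is held at voltage $U(t)$ and the drain is grounded.

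Junction $e$ has a state $\lambda_e\in[-\lambda_{\max},\lambda_{\max}]$ and conductance $g_e=\gamma_eG(\lambda_e)$, with $\gamma_e>0$. The function $G$ is even, positive and Lipschitz. It is smooth with $G'\neq0$ on the switching range $0<|\lambda|<\lambda_c$, where $\lambda_c\le\lambda_{\max}$. This covers the identical tunnelling junctions of [1–3], for which $\gamma_e\equiv1$.

By Kirchhoff's laws, the node voltages are $v=U\,h(\lambda)$ and the junction voltages are $V_e=U\,p_e(\lambda)$. We call $p_e$ the *drop* of junction $e$. The states obey the threshold law of [2, 3] (see also [15, Eq. 1]):

$$
\dot\lambda_e=\operatorname{sgn}(V_e)\,(|V_e|-V_{\rm set})_+-\beta\,(V_{\rm reset}-|V_e|)_+\operatorname{sgn}(\lambda_e).\tag{1}
$$

Here $0<V_{\rm reset}<V_{\rm set}$, $\beta\ge0$, and the state is clipped at $\pm\lambda_{\max}$. At $\lambda_e=0$, the last factor may take any value in $[-1,1]$, as usual for discontinuous equations [16]. Our results hold for every solution.

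Let $B$ be the incidence matrix with the two electrode rows removed, let $b_e$ be its columns, and put $L=B\operatorname{diag}(g)B^{\top}\succ0$. Differentiating the current law $B\operatorname{diag}(g)\,p=0$ gives

$$
\partial h/\partial\lambda_e=-\gamma_eG'(\lambda_e)\,p_e\,L^{-1}b_e.\tag{2}
$$

### 2.2 The L2L framework

In [1], the source voltage is $W_{in}x(t)+b_{in}$. Here the source cycles through fixed amplitudes $U_1,\dots,U_J$ with period $\Delta$. In the cycle starting at $t=n\Delta$, amplitude $U_j$ is held for the fraction $d_j$ of the period, where

$$
d=W_{in}\,x(n\Delta)+b_{in}\in\mathbb R^J.\tag{3}
$$

The entries of $d$ must be positive and sum to one. The encoder is affine, has no memory, and uses no feedback from the reservoir.

The voltages $v_R$ of a set $R$ of wires are read once per cycle, at the start of the first pulse. The output is $w_0+W_{out}^{\top}v_R$. The offset $w_0$ amounts to reading the source electrode and is not counted as a readout.

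### 2.3 Learning Volterra dynamics

The inputs are

$$
x(t)=\sum_{k=1}^KA_k\sin(\omega_kt+\phi_k),\qquad A_k\in[0,1],\quad\phi_k\in\mathbb R .
$$

We assume *non-resonance*: the positive numbers $\omega_k$, $2\omega_k$, $\omega_k+\omega_l$ and $|\omega_k-\omega_l|$, for $k<l$, are all distinct. The task of [1] has $K=2$, with periods 0.323 s and 0.5 s. Its six frequencies are about 3.10, 2, 6.19, 4, 5.10 and 1.10 Hz, so it is non-resonant.

A task $\Omega$ is any pair of real integrable kernels with delays in $[0,0.5]$. Its target is

$$
u(t)=\int k^1(\tau)x(t-\tau)\,d\tau+\iint k^2(\tau_1,\tau_2)\,x(t-\tau_1)x(t-\tau_2)\,d\tau_1d\tau_2 .
$$

We set $\|\Omega\|=\|k^1\|_1+\|k^2\|_1$. As in [1], NRMSE is the root mean squared error divided by $u_{\max}-u_{\min}$.

Write $x=\sum_\nu z_\nu(t)$, where $\nu\in\{\pm\omega_1,\dots,\pm\omega_K\}$, $z_\nu(t)=z_\nu(0)e^{i\nu t}$ and $z_{-\nu}=\bar z_\nu$. Let $m(z)$ list the monomials $z_\nu$ and $z_\nu z_{\nu'}$. Their number is

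$$
N=2K+K(2K+1)=K(2K+3).
$$

Substituting into the target gives

$$
u(t)=c_\Omega^{\top}m(z(t)),\qquad\|c_\Omega\|_\infty\le2\|\Omega\|.\tag{4}
$$

Exactly $K$ of the monomials, namely $z_{\omega_k}z_{-\omega_k}$, are constant in time.

### 2.4 Admissible initial states

Let $\lambda^*$ be the initial state. Orient the junctions so that $p_e^*=p_e(\lambda^*)\ge0$, and call a junction *formed* if $\lambda_e^*\ne0$. The state is *admissible* for $R$ if two conditions hold.

**(A1)** Every formed junction has a positive drop. No two formed junctions with equal drops have states of opposite sign.

**(A2)** There is a set $S$ of $|R|$ junctions in the switching range such that $\partial h_R/\partial\lambda_S$ is invertible at $\lambda^*$. The drop of each junction in $S$ is shared by no other junction of the network.

Both conditions can be checked from one inversion of $L$. Junctions outside $S$ may be unformed, saturated, or tied with each other.

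## 3 Results

### 3.1 L2L Volterra dynamics

**Theorem 1.** *Let $\lambda^*$ be admissible for a set $R$ of $N$ wires. There are amplitudes $U_j$, vectors $b_{in}$ and $w$, and constants $C,\eta_0>0$ with the following property.*

*Take any $0<\eta\le\eta_0$ and any horizon $T$. Set $W_{in}=\eta w$, and let $\Delta$ be sufficiently small, depending on $\eta$ and $T$. Then every task $\Omega$ has a readout with $|W_{out}|\le C\|\Omega\|\eta^{-2}$ such that*

$$
\big|w_0+W_{out}^{\top}v_R(t)-u(t)\big|\le C\|\Omega\|\,\eta\tag{5}
$$

*for all inputs and all sampling times $t\in[C\log(1/\eta),\,T]$. The readout does not depend on the input.*

*If $w_0$ may depend on the input amplitudes, the same holds with $N-K$ wires in place of $N$.*

The next result shows that both counts are optimal.

**Theorem 2.** *Let the input and the time be random, with amplitudes and phases that have a joint density. For any $N-1$ square-integrable features, there is a task with a non-constant target on which the best affine readout is no better than a constant.*

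*The same holds for $N-K-1$ features if the input is fixed, all $A_k$ are nonzero, and the time is uniform on an interval or on a sufficiently fine grid in it.*

**Table 1.** The two-tone Volterra family. The first two rows are the meta-test simulations of [1]. The last two are proved here, for readouts shared by all inputs.

| Reservoir | Readouts | NRMSE |
|---|---|---|
| Without meta-learning [1] | 64 | $0.211\pm0.014$ |
| Meta-learned [1] | 64 | $0.164\pm0.009$ |
| Theorem 1 | **14** | **arbitrarily small on every task** |
| Any reservoir (Theorem 2) | $\le13$ | bounded away from zero on some task |

If the readout is retrained for each input, the exact number is 12. The guarantee also passes to readouts that are learned from data.

**Corollary 3.** *In the setting of Theorem 1, with $N$ wires:*

1. *Least squares on any set of these samples gives NRMSE at most $C\|\Omega\|\eta/(u_{\max}-u_{\min})$ on that set.*
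2. *Fix $N+1$ labelled samples whose vectors $(1,m(z))$ are linearly independent. For small $\eta$, the readout that interpolates them has error $O(\eta\|\Omega\|)$ on all inputs. The constant depends on the conditioning of those vectors.*
3. *If the measured voltages have errors of size at most $\sigma\le\eta_0^3$, then $\eta=\sigma^{1/3}$ gives error $O(\sigma^{1/3}\|\Omega\|)$ in (5).*

For two tones, 15 labelled samples therefore identify a task. Finally, admissible states can be prepared by a single DC pulse, as in [1].

**Proposition 4.** *Start from the pristine state $\lambda=0$.*

1. *Suppose that $N$ junctions have nonzero drops whose magnitudes no other junction shares. Suppose also that these junctions contain no cycle when source and drain are identified. Then a short DC pulse of sufficient amplitude produces a state that is admissible for some set of $N$ wires.*
2. *Suppose that the graph is simple. Let $R$ be any $N$ non-electrode wires, each on a simple source–drain path. For almost every $\gamma$, a short DC pulse of sufficient amplitude produces a state that is admissible for $R$.*

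Part 1 applies to identical junctions. Part 2 shows that any continuous variability between junctions, however small, is enough.

### 3.2 Tuning individual junctions through two electrodes

Let $q_1>\dots>q_n>0$ be the distinct values of $p_e^*$ that are at least as large as the smallest drop of a formed junction. The junctions with drop $q_\ell$ make up *level* $\ell$.

By (A1), each level has a sign $s_\ell=\pm1$ such that $s_\ell\lambda_e^*\ge0$ on it. Junctions in no level are unformed. By (A2), each junction of $S$ is a level on its own.

At source voltage $U$, an unclipped junction with sign $s_\ell$ and drop $p>0$ moves at the rate

$$
F_\ell(U,p)=\operatorname{sgn}(U)\,(|U|p-V_{\rm set})_+-s_\ell\,\beta\,(V_{\rm reset}-|U|p)_+ .
$$

**Lemma 5.** *There are amplitudes $U_1,\dots,U_J$, with $J=8n$, and an affine map $\theta\mapsto d(\theta)$ with the following properties. The map sends a ball around $0\in\mathbb R^{2n}$ to positive vectors of sum one. For $\theta=(\theta_\ell,\theta'_\ell)_{\ell\le n}$ in this ball,*

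$$
\sum_jd_j(\theta)\,F_\ell(U_j,p)=\theta_\ell+\theta_\ell'\,(p-q_\ell)\tag{6}
$$

*for all $p$ in a fixed neighbourhood of $q_\ell$. Every junction in no level satisfies $|U_j|p_e^*<V_{\rm set}$ for all $j$.*

*Proof.* For each level, choose four numbers

$$
U_{\ell1}<U_{\ell2}<V_{\rm set}/q_\ell<U_{\ell3}<U_{\ell4}.
$$

Take them so close together that $U_{\ell1}q_\ell>V_{\rm reset}$, and that $[U_{\ell1},U_{\ell4}]$ contains no value $V_{\rm set}/p_e^*$ with $p_e^*\ne q_\ell$. Also avoid the finitely many values $V_{\rm reset}/q_{\ell'}$.

Use the $8n$ amplitudes $\pm U_{\ell i}$. The last claim of the lemma then holds. Moreover, each $F_\ell(U_j,\cdot)$ is affine near $q_\ell$. Collect its value and slope, for all $\ell$, in a vector $f_j\in\mathbb R^{2n}$.

We first show that non-negative combinations of the $f_j$ fill $\mathbb R^{2n}$. Fix $\ell$ and real numbers $t_1,\dots,t_4$, and give the amplitude $\operatorname{sgn}(t_i)U_{\ell i}$ the weight $|t_i|$.

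On level $\ell$, the first two amplitudes lie between the reset and set thresholds and have no effect. The combined rate there is

$$
p\,(t_3U_{\ell3}+t_4U_{\ell4})-V_{\rm set}(t_3+t_4).
$$

The choice of $t_3,t_4$ makes this any affine function of $p$.

On every earlier level, all four amplitudes exceed the set threshold. The combined rate there is

$$
p\sum_{i=1}^4t_iU_{\ell i}-V_{\rm set}\sum_{i=1}^4t_i .
$$

The choice of $t_1,t_2$ makes both sums vanish.

We can thus add any affine function on level $\ell$ without affecting earlier levels. Later levels may decay, but treating $\ell=1,\dots,n$ in order corrects each of them in turn. This proves the claim.

In particular, $-\sum_jf_j$ is a non-negative combination of the $f_j$. Adding $\sum_jf_j$ and normalizing gives a strictly positive vector $d^0$ of sum one with $\sum_jd_j^0f_j=0$. Let $\Lambda$ be a linear right inverse of $d\mapsto\sum_jd_jf_j$, and set

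$$
d(\theta)=d^0+\Lambda\theta-(\mathbf 1^{\top}\Lambda\theta)\,d^0 .
$$

This vector has sum one, satisfies (6), and is positive for small $\theta$. ∎

### 3.3 Choosing the gains

Define

$$
Y=B_S^{\top}L^{-1}B_S,\qquad D=\operatorname{diag}\big(\gamma_eG'(\lambda_e^*)p_e^*\big)_{e\in S},
$$

with $L$ evaluated at $\lambda^*$. By (2) and (A2), $D$ is invertible and $B_S$ has independent columns. Hence $Y\succ0$, and $\partial p_S/\partial\lambda_S=-YD$ is invertible.

With the other junctions held at $\lambda^*$, the vector $y=p_S(\lambda)-p_S^*$ is therefore a smooth local coordinate for $\lambda_S$.

We will use Lemma 5 to prescribe the mean rates

$$
\dot\lambda_S=D^{-1}\big[(\Gamma_0+\eta x\,\Gamma_1)\,y-\eta x\,Y^{-1}a\big],\qquad\dot\lambda_e=0\quad(e\notin S).\tag{7}
$$

Here $\Gamma_0\succ0$ and $\Gamma_1$ are real diagonal matrices, and $a\in\mathbb R^N$.

Because the gains are diagonal, each junction's rate in (7) is affine in its own drop. Its value and slope are affine in $\eta x$. So for small $\Gamma_0$ and then small $\eta$, Lemma 5 realizes (7) by an encoder (3) with $W_{in}=\eta w$, where $w$ and $b_{in}$ do not depend on $\eta$.

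In the coordinate $y$, equation (7) reads

$$
\dot y=P(y)\big[\eta x\,a-Y(\Gamma_0+\eta x\,\Gamma_1)\,y\big],\qquad y(0)=0,\tag{8}
$$

where $P(y)=-(\partial p_S/\partial\lambda_S)(YD)^{-1}$ is smooth and $P(0)=I$.

The matrix $M=Y\Gamma_0$ is similar to $\Gamma_0^{1/2}Y\Gamma_0^{1/2}\succ0$. Thus $M=V\operatorname{diag}(\mu_j)V^{-1}$, with $V$ real and all $\mu_j>0$. Define $N$ vectors, one for each monomial:

$$
H_\nu=(M+i\nu)^{-1}a,\qquad Q_{\nu\nu'}=\big(M+i(\nu+\nu')\big)^{-1}Y\Gamma_1(H_\nu+H_{\nu'}).
$$

**Lemma 6.** *For every $N\times N$ matrix $Y\succ0$, there are $\Gamma_0$, $\Gamma_1$ and $a$, with $\Gamma_0$ as small as desired, for which the vectors $H_\nu$ and $Q_{\nu\nu'}$ form a basis of $\mathbb C^N$.*

*Proof.* **Distinct eigenvalues.** We add the gains one at a time, as in [17]. Suppose that the leading $(r-1)\times(r-1)$ block of $Y\Gamma_0$ has distinct positive eigenvalues. If the $r$th gain is zero, the leading $r\times r$ block has those eigenvalues together with $0$. They stay distinct when that gain is made slightly positive. So we may take all $\mu_j$ distinct, and rescaling $\Gamma_0$ preserves this.

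Write $a=V\alpha$, with all $\alpha_j\neq0$. Take $\Gamma_1=\Gamma_0(I+\varepsilon\Pi)$, where the diagonal matrix $\Pi$ is chosen below. Then $Y\Gamma_1=M(I+\varepsilon\Pi)$.

**Oscillating monomials.** Let $\varepsilon=0$. In the eigenbasis of $M$, the $j$th entry of $H_\nu$ is $\alpha_j/(\mu_j+i\nu)$. For $\nu+\nu'\ne0$, the $j$th entry of $Q_{\nu\nu'}$ is $\alpha_j\rho(\mu_j)$, where

$$
\rho(\mu)=\frac{\mu}{\mu+i(\nu+\nu')}\left(\frac1{\mu+i\nu}+\frac1{\mu+i\nu'}\right).
$$

This function vanishes at infinity and has only simple poles. Its residue at $-i(\nu+\nu')$ is $(\nu+\nu')^2/(\nu\nu')\ne0$.

By partial fractions, $Q_{\nu\nu'}$ is therefore a combination of $H_\nu$, $H_{\nu'}$ and a nonzero multiple of $\big(\alpha_j/(\mu_j+i(\nu+\nu'))\big)_j$.

By non-resonance, the $N-K$ numbers $\nu$ and $\nu+\nu'\neq0$ are distinct. Every square submatrix of a Cauchy matrix with distinct nodes is invertible. Hence these $N-K$ vectors are independent. Let $E$ be the matrix that has them as columns, written in the junction basis.

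**Constant monomials.** Put

$$
\psi_k=H_{\omega_k}+H_{-\omega_k}=V\left(\frac{2\alpha_j\mu_j}{\mu_j^2+\omega_k^2}\right)_j .
$$

The remaining $K$ vectors are $Q_{\omega_k,-\omega_k}=(I+\varepsilon\Pi)\psi_k$. Each $\psi_k$ is a sum of two other columns and can be subtracted. The full determinant is thus

$$
\pm\,\varepsilon^K\det\big[E\mid\Pi\psi_1,\dots,\Pi\psi_K\big]+O(\varepsilon^{K+1}).\tag{9}
$$

For any set $\mathcal I$ of $K$ rows, the Cauchy–Binet formula gives

$$
\det\big(\psi_k(e)\big)_{e\in\mathcal I,\,k}=\sum_{|\mathcal J|=K}\det V_{\mathcal I\mathcal J}\;\det\left(\frac1{\mu_j^2+\omega_k^2}\right)_{j\in\mathcal J,\,k}\;\prod_{j\in\mathcal J}2\mu_j\alpha_j .
$$

Different sets $\mathcal J$ contribute different monomials in $\alpha$. The Cauchy determinants are nonzero, and some $\det V_{\mathcal I\mathcal J}$ is nonzero because $V$ is invertible. Each of these minors is therefore a nonzero polynomial in $\alpha$. Fix $\alpha$, with nonzero entries, so that none of them vanishes.

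Now choose $\mathcal I$ so that the $N-K$ rows of $E$ outside $\mathcal I$ are independent. Let $\Pi$ be the diagonal indicator of $\mathcal I$. The matrix in (9) is then block triangular with invertible diagonal blocks. So (9) is nonzero for small $\varepsilon\ne0$. ∎

### 3.4 Response of the reservoir

*Proof of Theorem 1.* Unless stated otherwise, constants depend only on the reservoir, $\lambda^*$, the frequencies and the chosen gains.

**Step 1: the averaged response.** We use the standard variational expansion [18]. With $\xi=\eta x$, the right side of (8) is

$$
-My+\xi a-\xi\,Y\Gamma_1y+\varphi(y,\xi)+O\big(|(y,\xi)|^3\big).
$$

The quadratic term $\varphi(y,\xi)=P'(0)[y]\,(\xi a-My)$ does not involve $\Gamma_1$.

Let $y_1$ and $y_2$ be the solutions, bounded on $\mathbb R$, of

$$
\dot y_1=-My_1+xa,\qquad\dot y_2=-My_2-x\,Y\Gamma_1y_1+\varphi(y_1,x).
$$

Then $y_1=\sum_\nu H_\nu z_\nu$, and $y_2$ is a quadratic form in $z$. Its coefficient of $z_\nu z_{\nu'}$ is $-\kappa_{\nu\nu'}Q_{\nu\nu'}$ plus a vector independent of $\Gamma_1$. Here $\kappa_{\nu\nu'}=1$ for $\nu\ne\nu'$, and $\kappa_{\nu\nu}=1/2$.

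The function $\tilde y=\eta y_1+\eta^2y_2$ satisfies the differential equation in (8) up to $O(\eta^3)$, uniformly in time and over inputs. Use the norm $|V^{-1}\cdot|$, and let $\mu=\min_j\mu_j$. While $y=O(\eta)$, the nonlinear part of (8) has Lipschitz constant $O(\eta)$ in $y$. For small $\eta$, therefore,

$$
\frac{d}{dt}|y-\tilde y|\le-\frac\mu2\,|y-\tilde y|+O(\eta^3).
$$

Since $|y(0)-\tilde y(0)|=O(\eta)$, this keeps $y=O(\eta)$ for all time. It also gives

$$
y=\eta y_1+\eta^2y_2+O(\eta^3)\qquad\text{for }t\ge t_w=\frac4\mu\log\frac1\eta .
$$

By (A2), the matrix $Z=\partial h_R/\partial y$ at $y=0$ is invertible. Expand $h_R$ to second order in $y$, and write $h_R^*=h_R(\lambda^*)$. For $t\ge t_w$, we obtain

$$
Z^{-1}(h_R-h_R^*)=\mathcal C\,\Sigma_\eta\,m(z(t))+O(\eta^3).\tag{10}
$$

The diagonal matrix $\Sigma_\eta$ has entry $\eta$ for linear monomials and $\eta^2$ for quadratic ones. The columns of $\mathcal C$ are

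$$
H_\nu\qquad\text{and}\qquad-\kappa_{\nu\nu'}Q_{\nu\nu'}+Q^0_{\nu\nu'} .
$$

The vectors $Q^0_{\nu\nu'}$ collect the effect of $\varphi$ and the curvature of $h_R$. They do not depend on $\Gamma_1$.

Take the gains from Lemma 6 and replace $\Gamma_1$ by $r\Gamma_1$. Then $\det\mathcal C$ is a polynomial in $r$, and its coefficient of $r^{N-2K}$ is nonzero by that lemma. Fix $r$ so that $\mathcal C$ is invertible. This choice is made before $\eta_0$.

**Step 2: the pulsed reservoir follows the averaged one.** Choose a ball around $\lambda^*$ in which:

- every junction in a level has a positive drop, lying in the neighbourhood where (6) holds;
- the junctions of $S$ keep their signs and stay in the switching range;
- junctions in no level see less than $V_{\rm set}$ in every pulse.

For small $\eta$, the solution $\bar\lambda$ of (7) stays in the concentric ball of half the radius. Let $\lambda$ solve (1) under the encoder. We follow it until time $T$ or its first exit from the larger ball.

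Junctions in no level remain at zero. For $e$ in level $\ell$, put

$$
\zeta_e(t)=\int_0^tF_\ell\big(U(t'),p_e(\lambda(t'))\big)\,dt' .
$$

The rates in (1) are bounded, and $p$ and $x$ are Lipschitz. So $p$ and $x$ change by $O(\Delta)$ during a cycle. By (6), $\zeta_e(t)$ equals the integral of the prescribed rate (7), evaluated along $\lambda$, up to $O((1+T)\Delta)$.

For $e\in S$, we have $\lambda_e-\lambda_e^*=\zeta_e$ exactly.

For the other junctions in levels, the prescribed rate is zero, so $\zeta_e=O((1+T)\Delta)$. Such a junction may touch zero or be clipped. Put $\chi=s_\ell\lambda_e$, so that $\chi(0)\in[0,\lambda_{\max}]$. Then

$$
\dot\chi-s_\ell\dot\zeta_e=\beta\,(V_{\rm reset}-|V_e|)_+\,(1-\operatorname{sgn}\chi)+\text{clipping term}.
$$

The right side is non-positive when $\chi>0$ and non-negative when $\chi<\lambda_{\max}$.

Integrate from the last time before $t$ at which $\chi=\chi(0)$. Use the first sign if $\chi(t)>\chi(0)$, and the second if $\chi(t)<\chi(0)$. In both cases,

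$$
|\chi(t)-\chi(0)|\le2\sup|\zeta_e|=O((1+T)\Delta).
$$

Thus $\lambda_S$ satisfies the integral form of (7) up to an error $O(\Delta)$, with a constant depending on $T$. Gronwall's inequality gives $|\lambda-\bar\lambda|\le C_T\Delta$, uniformly over inputs.

Choose $\Delta$ so that $C_T\Delta\le\eta^3$. Then $\lambda$ does not leave the ball before $T$, and (10) holds for the pulsed reservoir on $[t_w,T]$.

**Step 3: the readout.** At sampling times, $h_R=v_R/U_1$. Inverting (10) gives

$$
\Sigma_\eta^{-1}\,\mathcal C^{-1}Z^{-1}\big(v_R/U_1-h_R^*\big)=m(z(t))+O(\eta).\tag{11}
$$

Multiply by $c_\Omega^{\top}$ and take the real part. By (4), this is an affine readout satisfying (5), with weights $O(\|\Omega\|\eta^{-2})$.

**Step 4: $N-K$ wires.** Repeat the construction with $|S|=N-K$ and $\Gamma_1=r\Gamma_0$. The first two parts of the proof of Lemma 6 show that the vectors of the $N-K$ oscillating monomials form a basis. The corresponding columns of $\mathcal C$ are therefore independent for suitable $r$.

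The other monomials equal $A_k^2/4$. Their contributions to (4) and (10) are constant in time and can be absorbed into $w_0$. ∎

*Proof of Corollary 3.* Least squares does at least as well as the readout in (5), which proves part 1.

For part 2, use the features on the left of (11), an invertible affine function of $v_R$. The interpolation matrix is then an $O(\eta)$ perturbation of the invertible matrix with rows $(1,m(z))$. The fitted coefficients differ from $(0,c_\Omega)$ by $O(\eta\|\Omega\|)$, and (11) gives the claim.

For part 3, the measurement errors add $O(\|\Omega\|\sigma\eta^{-2})$ to (5). ∎

### 3.5 Fewer readouts fail

*Proof of Theorem 2.* The functions $e^{-i\nu\tau}$ are linearly independent on $[0,0.5]$. So are their symmetrized products on the square. Complex kernels therefore produce every coefficient vector in (4).

Taking real parts, the targets are exactly the real polynomials in $z$ of degree at most two with no constant term. They form a space of dimension $N$.

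If the amplitudes and phases have a density, then so does $z(t)$ on $\mathbb R^{2K}$. No nonzero target is then almost surely constant.

Given features $X_1,\dots,X_{N-1}$, the linear conditions $\operatorname{Cov}(u,X_i)=0$ have a nonzero solution $u$ among the targets. The best affine predictor of this $u$ is its mean.

By compactness of the unit sphere of targets, the ratio of standard deviation to range has a positive lower bound. That bound does not depend on the features.

For a fixed input, the oscillating monomials are $N-K$ nonzero exponentials with distinct nonzero frequencies. The targets then span $N-K$ dimensions modulo constants, and the same argument applies. ∎

### 3.6 Preparing an admissible state

*Proof of Proposition 4.* For part 1, let $S$ be the given junctions. Since they contain no cycle, $B_S$ has rank $N$. Hence some set $R$ of $N$ rows of $L^{-1}B_S$ is independent at the pristine state.

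Apply a DC voltage that puts every junction of $S$ above $V_{\rm set}$. For a short time, the following hold:

- Junctions whose pristine drop is zero stay below threshold and remain unformed.
- All other drops keep their signs, so every formed junction has the sign of its drop.
- The junctions of $S$ enter the switching range.
- By continuity, their drops remain unshared and the chosen minor remains nonzero.

The first two points give (A1). The last two, with (2), give (A2).

For part 2, discard the junctions that lie on no simple source–drain path. They never carry current and remain unformed.

Each remaining pristine drop $p_e$ is a rational function of $\gamma$. It is not identically zero: if the other conductances on a source–drain path through $e$ tend to infinity, then $|p_e|\to1$. So all these drops are nonzero for almost every $\gamma$.

At such $\gamma$, the differential of $\gamma\mapsto h$ is $-G(0)L^{-1}B\operatorname{diag}(p)$. It is onto, because $B$ has full row rank.

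For distinct junctions of a simple graph, $p_e=\pm p_f$ is an affine equation in $h$ that does not hold identically. Its preimage under a submersion has measure zero. Thus all drop magnitudes are distinct for almost every $\gamma$.

Finally, the rows $R$ of $L^{-1}B$ are independent. Choose $N$ columns $S$ with a nonzero minor in those rows, and argue as in part 1. ∎

Here is an example with identical junctions. For $k=2,\dots,15$, join a wire to the source by one junction and to the drain by $k$ disjoint two-junction paths. The 14 source junctions have the distinct drops $k/(k+2)\ge1/2$. All other drops are at most $1/4$. Part 1 applies, with these 14 wires as readouts.

## 4 Discussion

With two electrodes, the outer loop of [1] controls three numbers, whereas that of [4] tunes every recurrent weight. Lemma 5 narrows this gap. Pulse widths give each selected junction its own input weight and feedback gain, while the other junctions are held in place.

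The gains need no fine tuning. The determinant of $\mathcal C$ is a nonzero rational function of $(\Gamma_0,\Gamma_1,a)$, so almost every choice with small $\Gamma_0$ works. The amplitudes need exceed $V_{\rm set}/q_n$ only by an arbitrarily small amount.

The construction also suggests a role for the edge of formation. Theorem 1 applies at any admissible state, including one prepared at the edge, but the washout time depends on the state.

The smallest eigenvalue of $\Gamma_0^{1/2}Y\Gamma_0^{1/2}$ is at most each diagonal entry. Also $Y_{ee}\le1/g_e$, and the slopes in (6) are at most $\max(1,\beta)\max_j|U_j|$ in magnitude. Therefore

$$
\min_j\mu_j\le\max(1,\beta)\,\max_j|U_j|\;\min_{e\in S}\frac{p_e^*\,|G'(\lambda_e^*)|}{G(\lambda_e^*)} .
$$

A short washout thus requires every selected junction to sit on the steep part of its conductance curve. This is consistent with the optimum observed in [1], although it does not prove that the edge is optimal.

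The results have clear limits.

- They are theorems about the model (1). No simulation or experiment is reported, and we have not tested the particular network of [1] for admissibility.
- The encoder has more parameters than that of [1] and is built from knowledge of the network. We do not show that a black-box search finds it, or that the original three hyperparameters could never do as well.
- The constants may be very large when drops are nearly equal or $G'$ is small. High accuracy requires fast pulses, precise voltages, and a washout that may far exceed the episodes of [1].
- The spiking-neuron task of [1] is not addressed.

## 5 Conclusion

A memristive reservoir in an admissible state, driven through two electrodes, can learn the whole second-order Volterra family on two tones to any accuracy. Fourteen readouts are necessary and sufficient if the readout must transfer between inputs, and twelve if it need not. The error previously reported for this family is therefore not inherent in the junction model. How small the error can be made at a given noise level, pulse rate and episode length remains open.
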